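\documentclass[a4paper,11pt,reqno]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\Sb}{\overline{\Sigma}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}

\begin{document}

\title[Ends of embedded minimal hypersurfaces]{Harmonic Functions on Stable Barriers and the Projective Volume of the Ends of Embedded Minimal Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the ends of a properly embedded minimal hypersurface in $\R^{p+1}$ can be separated by hypersurfaces, not necessarily minimal, of Euclidean volume growth. We prove, for every $p\ge3$, that the ends are linearly ordered and that all of them except the first and the last have finite projective volume, equal to an integer multiple of a single constant. In particular, there are at most two limit ends. The separation condition is also necessary. The main step is that a minimal hypersurface trapped between two stable ones of finite projective volume has finite projective volume. The stable hypersurfaces may be singular, and their tangent cones at infinity need not be flat or unique.
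\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the structure at infinity of minimal hypersurfaces of arbitrary dimension. Miklyukov and Tkachev \cite{MT} proposed to study such questions through harmonic functions on the submanifold, which remain available when complex analysis is not. Their estimates are governed by the \emph{projective volume}. For a properly immersed $p$-dimensional minimal submanifold $E$ with compact boundary it equals
$$
V(E)=\lim_{R\to\infty}\frac{|E\cap B_R|}{\omega_pR^p},
$$
where $\omega_p$ is the volume of the unit $p$-ball. It bounds the number of ends \cite{T} and, for surfaces, the number of humps cut off by hyperplanes \cite{MT}.

In those results the finiteness of $V$ is a hypothesis. For surfaces in $\R^3$ it was later found to follow, away from two ends, from embeddedness. Frohman and Meeks \cite{FM} showed that the ends of a properly embedded minimal surface are linearly ordered. Collin, Kusner, Meeks and Rosenberg \cite{CKMR} showed that every end except the top and the bottom one has finite projective volume, so that there are at most two limit ends.

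Both proofs place stable surfaces between the ends, as in \cite{CHM}, and use the fact that these barriers are asymptotic to planes or catenoids. For $p\ge7$ this fact has no analogue. A barrier may be singular, its tangent cones at infinity may be singular along unbounded sets, and they are not known to be unique. Recent work in higher dimensions treats confinement near a plane. Colding and Minicozzi \cite{CM1} proved that $V<\infty$ when the height over a plane grows like $|x|^\alpha$ with $\alpha<1$, and showed in \cite{CM2} that for stationary varifolds a narrow cone does not suffice. Aryan and McWeeney \cite{AM} studied slabs and half-spaces of $\R^4$. We extend the theorems of \cite{FM} and \cite{CKMR} to all dimensions, with no plane of reference.

Let $M\subset\R^{p+1}$ be a connected properly embedded minimal hypersurface without boundary. A \emph{piece} of $M$ is an unbounded component of $M\setminus\overline B_R$, where $\partial B_R$ is transverse to $M$. An end has \emph{finite projective volume} if some piece representing it does. Such a piece has finitely many ends \cite{T}. The end is therefore isolated in the space of ends, and has a well-defined projective volume of its own. We use the following condition.

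\medskip
\noindent(T) \emph{For every piece $E$ there is an open set $G$ whose perimeter in $B_R$ is $O(R^p)$ and such that, outside a compact set, $E\subset G$ and $(M\setminus E)\cap\overline G=\emptyset$.}
\medskip

Condition (T) does not mention the volume or curvature of $M$. It holds if the pieces can be separated by Lipschitz graphs or by algebraic hypersurfaces. It also holds if $V(M)<\infty$: take for $G$ a thin neighbourhood of $E$.

By a \emph{barrier} we mean an unbounded stable minimal hypersurface of finite projective volume in the exterior of a ball, with a singular set of dimension at most $p-7$. Theorem~\ref{stack} shows that far out a barrier is a stack of disjoint \emph{leaves} $\Sigma^1,\dots,\Sigma^k$, which divide space into \emph{layers} $Y_0,\dots,Y_k$ in the order
\begin{equation}\label{order}
Y_0<\Sigma^1<Y_1<\dots<\Sigma^k<Y_k .
\end{equation}
Our main result is the following.

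\medskip
{\bf Theorem~\ref{ends}.} \emph{Let $p\ge3$, and let $M$ have at least two ends and satisfy {\rm(T)}. The ends of $M$ admit a linear order with these properties.}

(i) \emph{For any finite set of ends there is a barrier such that every end of $M$ lies in one of its leaves or layers, and the given ends occupy distinct places in \eqref{order}, in the given order.}

(ii) \emph{There is $\Theta\ge1$ such that every end which is neither least nor greatest has projective volume $m\Theta$ for some positive integer $m$. Its tangent cones at infinity are $m$-fold stable cones of density $\Theta$.}

(iii) \emph{$M$ has countably many ends, and at most two limit ends.}
\medskip

Conversely, (i) and (ii) imply (T); see Remark~\ref{conv}. For $p=2$ condition (T) is automatic. We do not prove this for $p\ge3$, and in that respect our result falls short of the classical one. The finiteness in (ii) comes from a statement in which embeddedness of $E$ plays no part.

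\medskip
{\bf Theorem~\ref{trap}.} \emph{A properly immersed minimal hypersurface $E$ with compact boundary which lies between the first and the last leaf of a barrier has finite projective volume. Moreover, $V(E)$ is an integer multiple of $V(\Sigma^1)$.}
\medskip

For two parallel hyperplanes this is the codimension one case of the slab theorem in \cite{CM1}. It applies equally to the region between any two disjoint area-minimizing boundaries.

Section~1 collects facts on stable hypersurfaces. In Section~2 we prove a decay estimate for the Dirichlet integral of a harmonic function. It combines the Bochner argument of \cite{SY}, \cite{CSZ} with a Poincar\'e inequality with several medians, of the kind introduced by Menne \cite{Me}. As a by-product, the Harnack inequality of Bombieri and Giusti \cite{BG} holds in every codimension under a sharp weak form of stability (Theorem~\ref{harn}). In Section~3 the estimate is used to split a barrier into leaves. Theorem~\ref{trap} is proved in Section~4 and Theorem~\ref{ends} in Section~5.

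Throughout, $p\ge3$. We write $B_r(a)$ for an open Euclidean ball, $B_r=B_r(0)$, and $\An(a,b)=\{a\le|x|\le b\}$. For an immersed submanifold, $\Sigma\cap B$ means the preimage of $B$. Its $p$-volume is $|\Sigma\cap B|$, its second fundamental form is $A$, and $\nabla$, $\Delta$ refer to the induced metric. Positive constants $c,C$ may change from line to line.

\section{Projective volume and stable hypersurfaces}

\subsection{} Let $\Sigma$ be minimal and proper outside a ball. The monotonicity formula gives a constant $b$, a boundary term, such that $N(R)=R^{-p}(|\Sigma\cap B_R|+b)$ satisfies
\begin{equation}\label{mono}
N(R')-N(R)=\int_{\Sigma\cap\An(R,R')}\frac{|x^\perp|^2}{|x|^{p+2}}
\end{equation}
for large $R<R'$. For compactly supported $\varphi$ on a minimal submanifold we have the Michael--Simon inequalities \cite{MS}, with $S=S(p)$:
\begin{equation}\label{sob}
\|\varphi\|_{p/(p-1)}\le S\|\nabla\varphi\|_1,\qquad \|\varphi\|_{2p/(p-2)}\le S\|\nabla\varphi\|_2 .
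\end{equation}

Put $t=|x-a|$ and $G_r=t^{2-p}-\frac p2r^{2-p}+\frac{p-2}2r^{-p}t^2$ for $t\le r$, with $G_r=0$ for $t>r$. For $\rho<r$ the function $H=G_r-G_\rho$ is of class $C^{1,1}$. It satisfies $0\le H\le C\max(t,\rho)^{2-p}$, and $H\ge c\max(t,\rho)^{2-p}$ if $t,\rho\le r/2$. Suppose that $\Sigma$ is proper in a neighbourhood of $\overline B_r(a)$. Since $\Delta t^2=2p$ and $\Delta t^{2-p}\le0$, Green's formula gives, for smooth $f\ge0$,
\begin{equation}\label{mean}
\rho^{-p}\int_{\Sigma\cap B_\rho(a)}f+\frac1{p(p-2)}\int_\Sigma H\Delta f\le r^{-p}\int_{\Sigma\cap B_r(a)}f .
\end{equation}

\subsection{} Fix $\Lambda>0$. Constants may depend on $p$ and $\Lambda$.

\begin{definition}
Let $U\subset\R^{p+1}$ be a simply connected domain. The class $\St(U)$ consists of the embedded minimal hypersurfaces $\Sigma\subset U$ such that:
\begin{itemize}
\item $\Sigma$ is the regular part of its closure $\Sb$ in $U$, and $\sing\Sigma=\Sb\setminus\Sigma$ has Hausdorff dimension at most $p-7$ (it is empty if $p\le6$);
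\item $\int|A|^2\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi\in C^1_c(\Sigma)$;
\item $|\Sigma\cap B_r(a)|\le\Lambda r^p$ whenever $B_r(a)\subset U$.
\end{itemize}
A \emph{barrier} is an unbounded element of $\St(\R^{p+1}\setminus\overline B_{R_0})$, for some $R_0$ and $\Lambda$.
\end{definition}

Since $U\setminus\sing\Sigma$ is simply connected, $\Sigma$ is two-sided. We use two known theorems.

\smallskip
(A) (Schoen and Simon \cite{SS}.) Let $U_j$ increase to $U$ and $\Sigma_j\in\St(U_j)$. A subsequence converges, as varifolds and locally in the Hausdorff sense, to some $\Sigma\in\St(U)$ with an integer multiplicity on each component. Near any compact subset of $\Sigma$, and for large $j$, $\overline\Sigma_j$ is a union of that many disjoint normal graphs, which converge smoothly.

(B) (Ilmanen \cite{I}.) If the supports of two stationary integral $p$-varifolds in an open subset of $\R^{p+1}$ meet in a set of zero $\mathcal H^{p-2}$ measure, then they are disjoint.
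\smallskip

The \emph{regularity scale} $\rr(x)$ of $\Sigma$ is the supremum of the $r$ for which $B_r(x)\subset U\setminus\sing\Sigma$ and $|A|\le1/r$ on $\Sigma\cap B_r(x)$. It is $1$-Lipschitz and vanishes exactly on $\sing\Sigma$. It is continuous under the convergence in (A): one inequality follows from smooth convergence, and the other from the compactness of embedded minimal hypersurfaces of bounded area and curvature. The next estimate is of a standard type (cf.\ \cite{CN}).

\begin{lemma}\label{cover}
If $\Sigma\in\St(B_2)$ and $0<s<1$, then $\Sb\cap\overline B_1\cap\{\rr\le s\}$ is covered by at most $Cs^{6-p}$ balls of radius $s$.
\end{lemma}

\begin{proof}
If $p\le6$, the set is empty for small $s$ by (A). Let $p\ge7$. We claim that there is $s_0>0$, independent of $\Sigma$, such that for $s=s_0$ the set is covered by balls centred in $\overline B_1$ with radii $\rho_i\in[s_0,1/4]$ and $\sum\rho_i^{p-6}\le1$. Otherwise take counterexamples $\Sigma_j$ for $s_0=1/j$. The singular set of their limit in $\overline B_1$ is compact and $\mathcal H^{p-6}$-null, and a suitable finite cover of it serves for all large $j$.

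Apply the claim again, after scaling, in each ball of radius at least $s/s_0$, and continue. We end with balls of radii in $[s,s/s_0)$ and $\sum\rho_i^{p-6}\le1$. There are at most $s^{6-p}$ of them.
\end{proof}

Put $\eta_s=\min(1,(\rr/s-1)_+)$. Then $|\nabla\eta_s|\le1/s$, and on compact subsets of $U$ we have
\begin{equation}\label{cut}
|\Sigma\cap\{\eta_s\ne1\}|\le Cs^6 .
\end{equation}
These cut-offs show that $\Sigma$, and any union of its components, is stationary in $U$.

\subsection{} Let $\Sigma$ be a barrier and $R_j\to\infty$. By (A) and \eqref{mono}, a subsequence of $\Sigma/R_j$ converges to a cone $\Co\in\St(\R^{p+1}\setminus\{0\})$, which we call a \emph{blow-down}. Each component of $\Co$ is stationary in $\R^{p+1}$ and has the origin in its closure. By (B), $\Co$ is connected. Hence its link $\Gamma=\Co\cap\partial B_1$ is connected, the multiplicity is constant, and the complement of the closure of $\Co$ has exactly two components.

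\begin{lemma}\label{chain}
There is $c_0>0$ such that every point $z$ of a barrier $\Sigma$ with $|z|\ge2R_0$ is joined to a point $z^*$ with $\rr(z^*)\ge c_0|z^*|$ by a path in $\Sigma\cap B_{|z|/10}(z)$ along which
$$
\rr\ge c_0\rr(z),\qquad \int\frac{ds}{\rr}\le C\log\frac{2|z|}{\rr(z)} .
$$
\end{lemma}

\begin{proof}
We claim that there is $L$ with the following property. If $B_{L\rr(z)}(z)\subset U$, then $z$ is joined to a point where $\rr\ge2\rr(z)$ by a path in $\Sigma$ of length at most $L\rr(z)$ on which $\rr\ge\rr(z)/L$.

If not, normalize counterexamples by $z=0$, $\rr(0)=1$, and pass to a limit in $\St(\R^{p+1})$. Its component through $0$ has volume at least $\omega_p\rho^p$ in $B_\rho$. By Lemma~\ref{cover}, the part where $\rr\le3$ has volume at most $C\rho^{p-6}$. So some path in that component leads from $0$ to a point with $\rr>3$. By (A) it lifts to the approximating hypersurfaces, a contradiction.

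Apply the claim repeatedly until $\rr>|z|/(40L)$. The total length is at most $|z|/20$. There are at most $\log_2(2|z|/\rr(z))$ steps, and each contributes at most $L^2$ to the integral.
\end{proof}

\section{The Dirichlet integral of a harmonic function}

\subsection{} A minimal submanifold is called \emph{$\delta$-stable} if $\delta\int|A|^2\varphi^2\le\int|\nabla\varphi|^2$ for all compactly supported $\varphi$. In this section $\Sigma$ is one of the following:

(a) a $\delta$-stable minimal $p$-submanifold with $\delta>\delta_0:=(p-2)/p$, properly immersed in an open set $U\subset\R^n$, with $|\Sigma\cap B_r(a)|\le\Lambda r^p$ whenever $B_r(a)\subset U$;

(b) an element of $\St(U)$, with $\delta=1$.

\noindent
Constants depend on $p,\delta,\Lambda$ only, and all balls lie in $U$. Let $u$ be a bounded harmonic function on $\Sigma$, and put
$$
J(a,r)=r^{2-p}\int_{\Sigma\cap B_r(a)}|\nabla u|^2 .
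$$

In case (b), interior estimates give $|\nabla u|\le C\sup|u|/\rr$. We then multiply each test function below by $\eta_s$. Every resulting error term has an integrand of size $O(s^{-4})$ supported in $\{s\le\rr\le2s\}$, and tends to zero by \eqref{cut}. We do not mention this again.

\begin{lemma}\label{rh}
For measurable $Z\subset\Sigma\cap B_1$ we have $\int_Z|\nabla u|^2\le C|Z|^{1/p}J(0,2)$.
\end{lemma}

\begin{proof}
The Gauss equation gives $\mathrm{Ric}\ge-\frac{p-1}p|A|^2$. Let $w=|\nabla u|^{(p-2)/(p-1)}$. Bochner's formula and the inequality $|\nabla^2u|^2\ge\frac p{p-1}|\nabla|\nabla u||^2$ give $\Delta w\ge-\delta_0|A|^2w$ where $w>0$. Test this with $\varphi^2(w-\varepsilon)_+$ and let $\varepsilon\to0$. We obtain
$$
\int|\nabla(\varphi w)|^2\le\delta_0\int|A|^2\varphi^2w^2+\int w^2|\nabla\varphi|^2 .
$$
Since $\delta>\delta_0$, the first term on the right can be absorbed. Then \eqref{sob} and H\"older's inequality bound the $L^{2p/(p-1)}$ norm of $\nabla u$ on $B_1$ by $C$ times its $L^2$ norm on $B_2$. One more application of H\"older's inequality finishes the proof.
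\end{proof}

\begin{lemma}\label{med}
There is an integer $Q$ such that, if $\int_{\Sigma\cap B_2}|\nabla u|^2\le1$, then some set $F\subset\R$ of at most $Q$ points satisfies $\int_{\Sigma\cap B_1}\dist(u,F)^2\le C$.
\end{lemma}

\begin{proof}
Let $\sigma=2p/(p-2)$ and $L=2^{\sigma+1}S$. For $i\ge0$ put
$$
a_i=a_02^{-i\sigma},\qquad t_i=La_i^{-1/\sigma},\qquad h_i=La_i^{1/p},
$$
where $a_0$ is so small that $\sum h_i<1$. Note that $t_{i+1}=2t_i$. Let $r_0=2$ and $r_{i+1}=r_i-h_i$. Taking quantiles of $u$, choose a nonempty $F$ with at most $1+2^p\Lambda/a_0$ points such that $|\{u\in I\}\cap B_2|\le a_0$ for each component $I$ of $\R\setminus F$.

Fix $I$. Let $g=\dist(u,F)$ on $\{u\in I\}$ and $g=0$ elsewhere. We claim that $b_i:=|\{g>t_i\}\cap B_{r_i}|\le a_i$. This is true for $i=0$. Assume it for $i$, and apply \eqref{sob} to the product of $\min((g/t_i-1)_+,1)$ and a linear cut-off between $B_{r_{i+1}}$ and $B_{r_i}$. This gives
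$$
b_{i+1}^{(p-1)/p}\le S\Bigl(\frac{a_i^{1/2}}{t_i}+\frac{a_i}{h_i}\Bigr)=\frac{2S}L\,a_i^{(p-1)/p}\le a_{i+1}^{(p-1)/p},
$$
which proves the claim. As $\sigma>2$, it follows that $\int_{\Sigma\cap B_1}g^2\le C$. Sum over $I$.
\end{proof}

\begin{lemma}\label{decay}
There is $\alpha>0$ such that $J(a,\rho)\le C(\rho/r)^{2\alpha}J(a,r)$ for $\rho\le r$.
\end{lemma}

\begin{proof}
Normalize $a=0$, $r=2$ and $\int_{\Sigma\cap B_2}|\nabla u|^2=1$. By iteration, it is enough to find $i$ between $1$ and a fixed constant with $J(0,2^{-i})\le\frac12J(0,2)=2^{1-p}$.

Let $1=L_0<L_1<\dots<L_Q$ be constants chosen below, and take $F$ from Lemma~\ref{med}. There are fewer than $Q$ gaps between consecutive points of $F$. So for some $j<Q$ no gap has length in $(L_j,L_{j+1}]$. Write $L=L_j$ and $L'=L_{j+1}$. Group together the points of $F$ linked by gaps of length at most $L$, and keep one point from each group. We get a set $F'$ whose points are more than $L'$ apart. The function $d=\dist(\cdot,F')$ satisfies $\int_{\Sigma\cap B_1}d(u)^2\le CL^2$.

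The set $Z=\{d(u)>L'/4\}\cap B_1$ has volume at most $C(L/L')^2$. By Lemma~\ref{rh}, $\int_Z|\nabla u|^2\le C(L/L')^{2/p}$. Let $\Phi=d^2\chi(d/L')$, where $\chi$ is a smooth cut-off equal to $1$ on $[0,1/4]$ and to $0$ beyond $1/3$. Then $\Phi$ is smooth, $|\Phi''|\le C$, and on $\Sigma\cap B_1$
$$
\Delta\Phi(u)\ge(2-C\mathbf 1_Z)|\nabla u|^2 .
$$
Inequality \eqref{mean} with $f=\Phi(u)$, $r=1$ and $\rho=2^{-l}$ now gives
$$
\sum_{i=1}^lJ(0,2^{-i})\le C\int H|\nabla u|^2\le C_1\bigl(L^2+2^{l(p-2)}(L/L')^{2/p}\bigr),
$$
where $C_1$ does not depend on $l$, $L$, $L'$. Given $L_j$, choose $l_j$ with $C_1(L_j^2+1)\le2^{1-p}l_j$. Then choose $L_{j+1}$ with $2^{l_j(p-2)}(L_j/L_{j+1})^{2/p}\le1$. With these choices, some $i\le l_j$ is as required.
\end{proof}

The next lemma counts values of $u$ against the volume, much as the Denjoy--Ahlfors theorem counts tracts. A similar count is made for the height function in \cite{AM}.

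\begin{lemma}\label{range}
The set $u(\Sigma\cap B_r(a))\subset\R$ has measure at most $CJ(a,4r)^{1/2}$.
\end{lemma}

\begin{proof}
Write $J=J(a,4r)$; we may assume $0<J<\infty$. Let $y\in\Sigma\cap B_r(a)$. Summing Lemma~\ref{decay} over dyadic radii gives $\int_{\Sigma\cap B_r(y)}|x-y|^{2-p}|\nabla u|^2\le CJ$.

Let $\tau=C_2J^{1/2}$. Take $\psi:\R\to[0,1]$ supported in $(u(y)-\tau,u(y)+\tau)$, with $\psi(u(y))=1$ and $|\psi''|\le C\tau^{-2}$. Apply \eqref{mean} to $\psi(u)$ with centre $y$, and let $\rho\to0$. If $C_2$ is large, we obtain
$$
|\{|u-u(y)|<\tau\}\cap B_{2r}(a)|\ge(\omega_p-CC_2^{-2})r^p\ge\tfrac12\omega_pr^p .
$$
By the volume bound, $u$ takes on $\Sigma\cap B_r(a)$ at most $C$ values that are pairwise $2\tau$ apart. The lemma follows.
\end{proof}

\subsection{} Only Lemma~\ref{range} is needed later, but we record its meaning for complete submanifolds.

\begin{theorem}\label{harn}
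Let $\Sigma$ be a connected minimal $p$-submanifold without boundary, properly immersed in $\R^n$, with $V(\Sigma)<\infty$. Suppose that $\Sigma$ is $\delta$-stable with $\delta>(p-2)/p$. Then the scale-invariant Poincar\'e and Harnack inequalities hold on all geodesic balls, with constants depending only on $p$, $\delta$ and $V(\Sigma)$. In particular, positive harmonic functions on $\Sigma$ are constant. This fails for $\delta=(p-2)/p$.
\end{theorem}

\begin{proof}
By monotonicity we may take $\Lambda=\omega_pV(\Sigma)$. By \eqref{sob}, geodesic balls of radius $r$ have volume between $cr^p$ and $\Lambda r^p$. Fix $y\in\Sigma$ and let $D_r$ be the component of $\Sigma\cap B_r(y)$ containing $y$.

Let $f$ be Lipschitz, and let $u$ be harmonic in $D_{4r}$ with $u-f\in W_0^{1,2}(D_{4r})$. The Dirichlet integral of $u$ is at most that of $f$. The set $u(D_r)$ is an interval, whose length is bounded by Lemma~\ref{range} applied to $D_{4r}$. Estimating $u-f$ by \eqref{sob}, we get
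\begin{equation}\label{poin}
\inf_{\kappa\in\R}\int_{D_r}|f-\kappa|^2\le Cr^2\int_{D_{4r}}|\nabla f|^2 .
\end{equation}
If $z\in D_r$, the geodesic balls of radius $r$ about $y$ and $z$ lie in $D_{2r}$. Apply \eqref{poin} on $D_{2r}$ to the geodesic distance $f$ from $y$. This gives $f(z)\le Cr$. Thus $D_r$ lies between the geodesic balls of radii $r$ and $Cr$, and \eqref{poin} is a weak Poincar\'e inequality for geodesic balls. Together with volume doubling, it implies the Poincar\'e and Harnack inequalities \cite[Ch.~5]{SC}.

The $p$-dimensional catenoid has $V=2$ and a bounded nonconstant coordinate function. It satisfies our stability inequality with $\delta=(p-2)/p$ by \cite{TZ}.
\end{proof}

\section{The leaves of a barrier}

\begin{theorem}\label{stack}
Let $\Sigma$ be a barrier. There is $R_1$ such that in $X_1=\{|x|>R_1\}$ it is a union of hypersurfaces $\Sigma^1,\dots,\Sigma^k\in\St(X_1)$ with disjoint closures and the following properties.
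\begin{enumerate}
\item If $\Sigma/R_j\to\Co$, then each $\Sigma^i/R_j$ converges to $\Co$ with multiplicity one.
\item Any two points of $\Sigma^i\cap\{|x|>2R_1\}$ are joined by a path in $\Sigma^i$.
\item The set $\{|x|>2R_1\}\setminus\Sb$ is a disjoint union of open sets $Y_0,\dots,Y_k$, each contained in one component of $X_1\setminus\Sb$. The leaf $\Sigma^i$ has $Y_{i-1}$ on one side and $Y_i$ on the other.
\item On $W=\{|x|>2R_1\}\setminus(Y_0\cup Y_k)$ we have $\dist(x,\Sigma)=o(|x|)$.
\end{enumerate}
\end{theorem}

We say that a set lies \emph{between the first and the last leaf} if it is contained in $W$ outside a compact set.

\begin{proof}
\emph{Step 1: sheets cannot be joined.} Let $\Sigma_j=\Sigma/R_j\to\Co$. Choose a connected compact domain $K\subset\Gamma$ containing the points of $\Gamma$ where $\rr\ge c_0/4$. For large $j$, $\Sigma_j$ contains ordered graphs over $\{t\theta:\theta\in K,\ 10^{-2}\le t\le10^2\}$, which we call sheets. We claim that for large $j$ no path in $\Sigma_j\cap\An(1/200,200)$ joins two different sheets.

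Let $\varepsilon>0$. By \eqref{cut} and homogeneity, there is a compactly supported Lipschitz function $\zeta:\Gamma\to[0,1]$ with $\zeta=1$ on $K$ and $\int_\Gamma|\nabla\zeta|^2<\varepsilon$. Let $O=\{1/400<|x|<400\}$. For large $j$, a given sheet extends to a graph over the cone on the support of $\zeta$, throughout $O$. Define $f$ on $\Sigma_j\cap O$ to be $\zeta$ on this graph and $0$ elsewhere.

Let $u$ minimize the Dirichlet integral in $f+W_0^{1,2}(\Sigma_j\cap O)$. Then $u$ is harmonic, $0\le u\le1$, and by \eqref{sob}
$$
\int|\nabla u|^2+\int|u-f|^2\le C\varepsilon .
$$
For small $\varepsilon$, $u$ exceeds $3/4$ somewhere on the given sheet and is below $1/4$ somewhere on each other sheet. Lemma~\ref{range}, applied in a fixed number of balls, shows that $u(\Sigma_j\cap\An(1/200,200))$ has measure at most $C\sqrt\varepsilon<1/2$. This proves the claim.

\emph{Step 2: the leaves.} For $x,y\in\Sigma\cap\An(R/10,10R)$, write $x\sim_Ry$ if $x$ and $y$ are joined in $\Sigma\cap\An(R/200,200R)$. Let $R=R_j$ with $j$ large. By Lemma~\ref{chain}, each such $x$ is joined to a sheet within $B_{|x|/10}(x)$. By Step 1, each equivalence class contains exactly one sheet. Since $K$ is connected, we conclude:

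\smallskip
$(*)$ there are finitely many classes, each meets $\An(R,2R)$, and equivalent points with $|x|\le|y|$ are joined in $\Sigma\cap\An(|x|/2,2|y|)$.
\smallskip

\noindent
Every sequence $R_j\to\infty$ has a subsequence as above, so $(*)$ holds for all $R\ge R_1$ if $R_1$ is large.

By $(*)$, the relations $\sim_R$ and $\sim_{2R}$ agree on their common domain, and every class of either relation meets that domain. The classes for $R=2^lR_1$, $l\ge0$, can therefore be labelled consistently by $1,\dots,k$. The label is locally constant on $\Sigma\cap X_1$; let $\Sigma^i$ be the set with label $i$.

Property (2) follows from $(*)$. Property (1) holds because each class contains one sheet, and because replacing $R_j$ by the nearest number $2^lR_1$ does not change a conical limit. The closures of the leaves are disjoint by (B).

\emph{Step 3: the layers.} Since $X_1\setminus\sing\Sigma^i$ is simply connected, there is a locally constant function $\chi_i:X_1\setminus\overline{\Sigma^i}\to\{0,1\}$ which jumps across $\Sigma^i$. Put $\chi=(\chi_1,\dots,\chi_k)$.

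The complement of a blow-down has two components. A short normal segment joining them crosses each rescaled leaf once. Hence, for each $\varepsilon>0$ and large $R$, the values of $\chi$ on $\{x\in\An(R,4R):\dist(x,\Sigma)\ge\varepsilon|x|\}$ belong to a single pair of vectors that differ in every entry. For small fixed $\varepsilon$ this set meets both $\An(R,2R)$ and $\An(2R,4R)$, by (A). So the pair does not depend on $R$. Replacing some $\chi_i$ by $1-\chi_i$, we may assume that it is $(0,\dots,0)$, $(1,\dots,1)$.

Number the leaves in the order in which they meet one such segment, starting from the side $\chi=0$. By (2), $\chi_i$ is constant on $\Sigma^l\cap\{|x|>2R_1\}$ for $l\ne i$. It equals $1$ there if $l>i$, and $0$ if $l<i$.

Any point of $\{|x|>2R_1\}\setminus\Sb$ can be joined in $\{|x|>2R_1\}$ to $\Sigma$ by a path avoiding $\sing\Sigma$. Looking at the first point of $\Sigma$ on this path, we see that $\chi_1\ge\dots\ge\chi_k$. Put $Y_i=\{\sum_l\chi_l=i\}$. The path leads from a point of $Y_i$ to the upper side of $\Sigma^i$ or the lower side of $\Sigma^{i+1}$. By (2), each of these sides borders a single component of $X_1\setminus\Sb$, and the normal segment joins the two. This proves (3). The normalization of $\chi$ gives (4).
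\end{proof}

\section{The main inequality for the volume}

In this section $\Sigma$ is a barrier, and constants may depend on it. We denote by $E$ a noncompact properly immersed minimal hypersurface with compact boundary which lies between the first and the last leaf.

\subsection{} We first improve property (4) to a power rate.

\begin{lemma}\label{rate}
There is $\gamma>0$ such that $\dist(x,\Sigma)\le|x|^{1-\gamma}$ for all large $x\in W$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. Let $z\in\Sigma$, and choose a unit normal at $z$ pointing into one of $Y_1,\dots,Y_{k-1}$. Let $d(z)$ be the distance along the normal ray to the next point of $\Sb$. For a large fixed $R_2$, let $g(R)$ be the supremum of $d(z)$ over all such normals with $R_2\le|z|\le R$ and $\rr(z)\ge c_0|z|/2$. By (A), $g$ is finite.

\emph{Step 1: $g(R)\le CR^{1/2}$.} As $g$ is nondecreasing, it suffices to find $\lambda_0$ such that each large $R$ admits $\lambda\in[2,\lambda_0]$ with $g(\lambda R)\le\lambda^{1/2}g(R)$. Otherwise there are $R_j\to\infty$ with
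\begin{equation}\label{bad}
g(\lambda R_j)>\lambda^{1/2}g(R_j)\qquad(2\le\lambda\le j).
\end{equation}
Pass to a blow-down $\Co$. By Lemma~\ref{chain} there is $z_0\in\Co\cap B_1$ with $\rr(z_0)\ge c_0|z_0|$. Take the difference of the graph functions of $\Sigma^k/R_j$ and $\Sigma^1/R_j$, normalized to equal $1$ at $z_0$. By the local Harnack inequality, a subsequence converges to a solution $v>0$ of $\Delta v+|A|^2v=0$ on $\Co$.

Choose $K\subset\Gamma$ as in Section~3, and so large that it carries $9/10$ of the measure of $\Gamma$. The largest gap between consecutive sheets is at least $1/k$ of the total gap. So \eqref{bad} gives
$$
\sup\{v(t\theta):1\le t\le\lambda,\ \theta\in K\}\ge\lambda^{1/2}/k\qquad(\lambda\ge2).
$$
By the Harnack inequality and scaling, $\min_{\theta\in K}v(t_i\theta)\to\infty$ for some $t_i\to\infty$.

For $L>0$, the function $v_L=\min(v,L)$ is bounded and superharmonic. By Caccioppoli's inequality and \eqref{cut}, it has finite Dirichlet integral on each annulus and may be tested against radial functions. Let $\phi(t)$ be the mean of $v_L(t\theta)$ over $\Gamma$. Then $(t^{p-1}\phi')'\le0$ weakly, so $\phi$ is a positive concave function of $t^{2-p}\in(0,\infty)$. Such a function is nondecreasing in $t^{2-p}$. Hence, for large $i$,
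$$
\tfrac9{10}L\le\phi(t_i)\le\phi(1)\le\tfrac1{10}L+\max_Kv .
$$
This is false for large $L$.

\emph{Step 2.} Let $x\in W\setminus\Sb$ be large, let $z\in\Sb$ be a nearest point, and put $\ell=|x-z|=o(|x|)$. We claim that $\rr(z)\ge c\ell$. Otherwise, rescaling by $\ell$ gives a limit in $\St$ with a singular point on the boundary of an empty ball. A tangent cone at that point lies in a half-space, so it is a hyperplane. By (A) the point is regular, a contradiction.

The normal at $z$ towards $x$ points into an inner layer, and $d(z)\ge\ell$. Carry this normal along the path from $z$ to $z^*$ given by Lemma~\ref{chain}. Step 1 gives $d(z^*)\le C|x|^{1/2}$.

There is $\varepsilon>0$ such that, if $d(y)\le\varepsilon\rr(y)$, then $d\le2d(y)$ within geodesic distance $\varepsilon\rr(y)$ of $y$. Indeed, the next sheet is then the normal graph of a positive solution of a uniformly elliptic linear equation on a ball of radius comparable to $\rr(y)$, and the Harnack and gradient estimates apply. Going back from $z^*$ to $z$ in such steps, we get a constant $C_3$ with
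$$
d(z)\le C|x|^{1/2}\bigl(|x|/\rr(z)\bigr)^{C_3},
$$
provided that the right side is at most $\varepsilon c_0\rr(z)$. Choose $\gamma$ with $(C_3+1)\gamma<1/2$. If $\ell>|x|^{1-\gamma}$, the right side is $o(\ell)$. The proviso then holds, and we contradict $d(z)\ge\ell$.
\end{proof}

\subsection{} Nothing is known yet about the volume of $E$. The next lemma gives a first bound. Its flat part follows \cite{CM1}. The singular set requires a different test function.

\begin{lemma}\label{doub}
For large $R$ we have $|E\cap B_{2R}|\le C|E\cap B_R|$.
\end{lemma}

\begin{proof}
Suppose that the ratio tends to infinity along $R_j$. Pass to a blow-down $\Co$ of $\Sigma$, and let $\mu_j$ be the volume measure of $E/R_j$. On each annulus the support of $\mu_j$ approaches $\overline\Co$. For an ambient function $\varphi$, the Laplacian $\Delta\varphi$ on $E/R_j$ is the trace of its Hessian on the tangent plane. If $\varphi$ has compact support away from the origin, then $\int\Delta\varphi\,d\mu_j=0$ for large $j$.

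\emph{Regular points.} Write $x=(y,h)\in\R^p\times\R$. Let $\mu$ be the volume measure of a minimal hypersurface that is proper in $B_4$ and lies in $\{|h|\le1/(40p)\}$. Put $F=9-|y|^2+8ph^2$, so that $F\le10$ and
$$
\Delta F=-2p+(2+16p)|\nabla h|^2 .
$$
If $|\nabla h|^2\ge1/8$, then $\Delta F\ge1/4$. If $|\nabla h|^2\le1/8$ and $|y|\ge1/2$, then $|\nabla F|\ge1/2$. So $\varphi=F_+^{100p}$ satisfies $\Delta\varphi\ge0$ for $|y|\ge1/2$, and $\Delta\varphi\ge c$ for $1/2\le|y|\le2$. Integrating gives $\mu(B_2)\le C\mu(B_1)$.

After scaling, this applies to $\mu_j$, for large $j$, in any fixed sufficiently small ball centred on $\Co$. Since $\Co$ is connected, we can chain such balls to one inside $B_1$. Thus every compact subset of $\Co$ has a neighbourhood $O$ with
\begin{equation}\label{regmass}
\mu_j(O)\le C_O\,\mu_j(B_1)\quad\text{for large }j .
\end{equation}

\emph{Singular points.} Let $Z=\sing\Co\cap\An(1/4,4)$. Take a maximal $s$-separated set $\{x_i\}\subset Z$ and put
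$$
\psi(x)=-\sum_is^p\,(s^2+|x-x_i|^2)^{(2-p)/2}.
$$
On any $p$-plane, the Hessian of the $i$-th term, with its sign, has trace at least $p(p-2)s^{p+2}(s^2+|x-x_i|^2)^{-(p+2)/2}$. Hence $\Delta\psi\ge c$ on the neighbourhood $O'=\bigcup B_{2s}(x_i)$ of $Z$, with $c$ independent of $s$. By Lemma~\ref{cover}, a ball of radius $2^ls$ contains at most $C2^{l(p-6)}$ of the $x_i$. Therefore
$$
|\psi|\le Cs^2\sum_{l\ge0}2^{l(p-6)}2^{l(2-p)}\le Cs^2 .
$$
Let $F=(|x|-\frac12)(3-|x|)+L\psi$. First choose $L$, independently of small $s$, so that $\Delta F\ge1$ on $O'$. Then choose $s$ so that $|L\psi|\le1/2$. The function $\varphi=F_+^3$ is supported in $\An(1/2,3)$. It satisfies $\Delta\varphi\ge0$ on $O'$ and $\Delta\varphi\ge3/4$ on $O'\cap\An(1,2)$. Consequently
$$
\mu_j(O'\cap\An(1,2))\le C\mu_j(\An(1/2,3)\setminus O').
$$
The set $\overline\Co\cap\An(1/2,3)\setminus O'$ is a compact subset of $\Co$. Now \eqref{regmass} gives $\mu_j(B_2)\le C\mu_j(B_1)$, a contradiction.
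\end{proof}

\subsection{} We now compare the right side of \eqref{mono} for $E$ with the same quantity for $\Sigma$. This avoids any need for the tangent cone to be unique.

\begin{theorem}\label{trap}
A properly immersed minimal hypersurface $E$ with compact boundary which lies between the first and the last leaf of a barrier has finite projective volume. Moreover, $V(E)=mV(\Sigma^1)$ for an integer $m$, and every tangent cone of $E$ at infinity is $m\Co$ for a blow-down $\Co$ of the barrier.
\end{theorem}

\begin{proof}
We may assume that $E$ is noncompact. Let $N$ be the function in \eqref{mono} for $E$. For large $R$ it is comparable to $R^{-p}|E\cap B_R|$. We prove that for large $R$
\begin{equation}\label{main}
N(2R)\le N(R)\Bigl(1+CR^{-\gamma/4}+C\int_{\Sigma\cap\An(R/2,4R)}\frac{|x^\perp|^2}{|x|^{p+2}}\Bigr).
\end{equation}

Scale $E$ and $\Sigma$ by $1/R$, and let $\mu$ be the volume measure of the scaled $E$. Put $N=N(R)$, $s=R^{-\gamma/4}$ and $\rho=s^2$. By monotonicity and Lemma~\ref{doub},
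\begin{equation}\label{upper}
\mu(B_t(x))\le CNt^p\qquad(x\in\An(1/2,3),\ t\le1/4).
\end{equation}
By Lemma~\ref{rate}, each point of $E\cap\An(1/2,3)$ is within $Cs^4$ of $\Sb$.

Consider the points of $E\cap\An(1,2)$ that have a nearest point on $\Sb$ with $\rr\le s$. By Lemma~\ref{cover} and \eqref{upper}, they have measure at most $CNs^6$. The remaining points are covered by balls $B_{2\rho}(z_i)$, where the $z_i\in\Sigma\cap\An(0.9,2.1)$ are $\rho$-separated and $\rr(z_i)>s$. There are at most $C\rho^{-p}$ of these balls.

Fix $i$. Let $\nu$ be the unit normal of $\Sigma$ at $z_i$, and $h=\langle x,\nu\rangle$. By the volume bound, at most $C$ sheets of $\Sigma$ meet $B_{5\rho}(z_i)$. They extend to disjoint graphs of size comparable to $s$ and curvature at most $1/s$. Hence, in $B_{5\rho}(z_i)$, their slopes over $\nu^\perp$ are at most $C(\rho/s)^{1/2}=Cs^{1/2}$.

It follows that the values of $h$ on $E\cap B_{4\rho}(z_i)$ lie in at most $C$ disjoint closed intervals, each of length at most $C\rho s^{1/2}$. Subtract from $h$ the midpoint of the relevant interval. The result is a harmonic function on $E\cap B_{4\rho}(z_i)$ bounded by $C\rho s^{1/2}$. Caccioppoli's inequality and \eqref{upper} give
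$$
\int_{B_{2\rho}(z_i)}|\nabla h|^2\,d\mu\le CNs\rho^p .
$$
On $E\cap B_{2\rho}(z_i)$ we have $|x^\perp|\le|h(z_i)|+C\rho+C|\nabla h|$. On the sheet of $\Sigma\cap B_{\rho/2}(z_i)$ through $z_i$ we have $|h(z_i)|\le|x^\perp|+Cs$. Therefore
$$
\int_{B_{2\rho}(z_i)}|x^\perp|^2\,d\mu\le CN\Bigl(s\rho^p+\int_{\Sigma\cap B_{\rho/2}(z_i)}|x^\perp|^2\Bigr).
$$
The balls $B_{\rho/2}(z_i)$ are disjoint. Summing over $i$ and using \eqref{mono}, we obtain \eqref{main}.

Since $V(\Sigma)<\infty$, formula \eqref{mono} for $\Sigma$ shows that the error terms in \eqref{main} are summable over $R=2^l$. So $N$ is bounded and $V(E)<\infty$.

A tangent cone of $E$ at infinity is a stationary integral varifold supported on the closure of a blow-down $\Co$. Since $\Co$ is connected, the constancy theorem shows that it equals $m\Co$ with $m$ an integer. By Theorem~\ref{stack}, $\Co$ has density $V(\Sigma^1)$. Hence $V(E)=mV(\Sigma^1)$.
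\end{proof}

\section{Applications to the ends of embedded minimal hypersurfaces}

\subsection{} We construct barriers by minimizing area on each side of $M$. We use the interior regularity of area-minimizing boundaries, whose singular sets have dimension at most $p-7$. We also use Simon's strict maximum principle \cite{S}: if two nested, or two disjoint, perimeter-minimizing sets have a common boundary point, then their boundaries coincide near it.

\begin{lemma}\label{barrier}
Let $M$ satisfy {\rm(T)}, and let $E_1,\dots,E_q$, $q\ge2$, be its pieces in $X=\R^{p+1}\setminus\overline B_{R_0}$. There is a relatively closed set $P\subset X$ such that:
\begin{enumerate}
\item outside $\overline B_{2R_0}$, $P$ is the closure of a barrier;
\item each $E_i$ is either disjoint from $P$ or a component of $P$;
\item no component of $X\setminus P$ meets two of the $E_i$.
\end{enumerate}
\end{lemma}

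\begin{proof}
Let $\Omega$ be one of the two components $\Omega^\pm$ of $\R^{p+1}\setminus M$, and orient $M$ as $\partial\Omega$. For large $R$, minimize over sets $F\subset\Omega\cap B_R$ of finite perimeter the mass of the current $T=[E_i\cap B_R]-\partial[F]$. This mass equals
$$
I_i(F)=\mathrm{Per}(F;\Omega)+\int_M|\mathbf 1_{E_i\cap B_R}-\operatorname{tr}\mathbf 1_F| .
$$
Let $F_i$ be a minimizer of least volume. For $i\ne l$ we have
$$
I_i(F_i\setminus F_l)+I_l(F_l\setminus F_i)\le I_i(F_i)+I_l(F_l).
$$
This is standard for the perimeter terms, and it holds pointwise for the trace terms because $E_i\cap E_l=\emptyset$. So $F_i\setminus F_l$ is also a minimizer, and the $F_i$ are pairwise disjoint up to null sets.

Let $G$ be the set given by (T) for $E_i$. Comparing $F_i$ with $(F_i\setminus B_\rho)\cup(G\cap\Omega\cap B_\rho)$ shows that $T$ has mass at most $C\rho^p$ in $B_\rho$ for $R_0\le\rho<R$. Let $R\to\infty$ along a subsequence. We obtain disjoint sets $F_i^\pm\subset\Omega^\pm$ and currents $T_i^\pm=[E_i]-\partial[F_i^\pm]$ with the same mass bound. They are minimizing under compactly supported changes of $F_i^\pm$ within $\Omega^\pm$. Let $P$ be the union of their supports in $X$.

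Each $T=T_i^\pm$ is locally an area-minimizing boundary in $X$, with no constraint. This needs checking only at points $x\in M$. Take a small ball $D$ about $x$ in which $O=D\setminus\overline\Omega$ minimizes perimeter. If $x\in E_i$, then $-T$ is the boundary of $F_i\cup O$ in $D$, and replacing a competitor by its union with $O$ does not increase perimeter. If $x\notin E_i$, then $-T$ is the boundary of $F_i$ in $D$, and removing $O$ from a competitor does not increase perimeter.

By the strict maximum principle, any two of the supports, or one of them and $M$, coincide near each common point in $X$. This gives (2). It also shows that $P$ is an embedded minimal hypersurface off a set of dimension at most $p-7$.

The regular components of $P$ disjoint from $M$ are stable by minimality. Those contained in $M$ can be varied to one side, which is enough for stability because $\varphi$ may be replaced by $|\varphi|$. The mass bound and monotonicity give $|P\cap B_r(a)|\le\Lambda r^p$ for all balls outside $\overline B_{2R_0}$.

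The indicator function of $F_i^+\cup F_i^-$ is a.e.\ locally constant on $X\setminus P$. By the local description above, it equals $1$ near $E_i\setminus P$ and $0$ near $E_l\setminus P$ for $l\ne i$. This gives (3). Finally, $P$ is unbounded by (3), since $q\ge2$. So (1) holds.
\end{proof}

\subsection{} We can now prove the main result.

\begin{theorem}\label{ends}
Let $M\subset\R^{p+1}$, $p\ge3$, be a connected properly embedded minimal hypersurface which has at least two ends and satisfies {\rm(T)}. Then its ends admit a linear order with properties {\rm(i)--(iii)} of the Introduction.
\end{theorem}

\begin{proof}
Take a ball $B$ outside which $M$ has at least two pieces. Apply Lemma~\ref{barrier}, and then Theorem~\ref{stack} to the resulting barrier. Each piece of $M$ outside a much larger ball is connected, and is either disjoint from $P$ or contained in it. So each end $e$ lies in one term of \eqref{order}, which we call its position $\pi_B(e)$.

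Ends belonging to different pieces outside $B$ have different positions. They cannot share a layer, by Theorem~\ref{stack}(3) and Lemma~\ref{barrier}(3). They cannot share a leaf, by Theorem~\ref{stack}(2) and Lemma~\ref{barrier}(2).

Given three ends, choose $B$ so that they belong to different pieces. The one in the middle position lies in $W$, so it has finite projective volume by Theorem~\ref{trap}. Hence all ends but at most two have finite projective volume and are isolated. The space of ends is compact and metrizable, so it has only countably many isolated points. This proves (iii).

Now let $B$ run through balls $B^j$ whose radii tend to infinity. For ends $e\ne e'$ we have $\pi_{B^j}(e)\ne\pi_{B^j}(e')$ for large $j$. There are countably many pairs of ends. After passing to a diagonal subsequence, the relative position of each pair is eventually constant. This defines a linear order with property (i).

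Let $e$ be neither least nor greatest. By (i), it lies between the first and the last leaf of a barrier. By Theorem~\ref{trap}, its tangent cones at infinity are $m$-fold stable cones of density $\Theta=V(\Sigma^1)$, and its projective volume is $m\Theta$. The number $\Theta$ depends only on $e$, since it is the density of the support of any tangent cone of $e$. Any two such ends lie between the extreme leaves of a common barrier, again by (i). So $\Theta$ is the same for all of them. This proves (ii).
\end{proof}

\begin{remark}\label{conv}
Condition (T) is necessary for (i) and (ii). Assume these hold. At most two ends then have infinite projective volume, and any neighbourhood of them contains all but finitely many ends. Let $E$ be a piece. If $E$ contains none of these exceptional ends, start with $G=\emptyset$. If it contains all of them, start with $G=\R^{p+1}$. In the remaining case there are two, and by (i) and Theorem~\ref{trap} they lie in the layers $Y_0$ and $Y_k$ of a barrier. Start with the layer containing the one that belongs to $E$. In each case only finitely many ends, all of finite projective volume, violate the requirement in (T). Adding or removing thin neighbourhoods of them changes the perimeter in $B_R$ by $O(R^p)$.
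\end{remark}

\end{document}
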